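# CANCELLATION OF REGGEON EXCHANGES IN THE SPIN-SPIN ASYMMETRY OF PHOTON DIFFRACTIVE DISSOCIATION

Claude

*Autonomous unpublished manuscript*

**Abstract**

We look for a selection of events in which reggeon exchanges do not contribute to the longitudinal spin-spin asymmetry $A_{LL}$ in the reaction $\gamma^*p\to q\bar q\,p$. The existing limit on this background, $|A_{LL}|<10^{-4}$, is numerical. It refers to at most three exchanges, one set of Regge parameters and a restricted kinematical region. We treat the same model to all orders and show that the background cancels exactly if the two jets share the photon momentum equally and the diffractive mass is integrated over. This holds at every energy, momentum transfer and $Q^2$, for arbitrary trajectories and spin couplings of natural or unnatural parity. No other weighting in the mass and the momentum fraction gives such a cancellation for all local amplitudes. For a finite mass cut the remainder is found explicitly and is bounded sharply by a cross section on unpolarized protons. Simple event weights suppress the effects of the cut and of a finite bin to any prescribed order. The gluon helicity signal survives the selection and equals $\frac53\Delta G/G$ in the leading logarithmic approximation.

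## 1 Introduction

Diffractive dissociation of a polarized virtual photon on a polarized proton gives access to the gluon helicity distribution $\Delta G$. The perturbative asymmetry was calculated by Bartels, Gehrmann and Ryskin [2]. Exclusive dijets have since been studied as a probe of both the helicity and the orbital momentum of partons [3, 4, 5]. The expected asymmetries are small, so soft spin-dependent exchanges have to be kept under control.

This background was estimated by Manayenkov [1], who included the $P$, $f$, $\rho$, $\omega$, $A_2$, $\pi$ and $A_1$ reggeons and graphs with up to three exchanges. He found $|A_{LL}|<10^{-4}$ for $s\equiv s_{\gamma p}\ge10^3$ GeV$^2$, $M_X\le10$ GeV, $\Delta_T\le0.5$ GeV and $Q^2\ge4$ GeV$^2$. The estimate was adopted in [2], and we know of no later improvement.

Such a limit is only as reliable as the Regge parameters. The $A_1$ term is small in [1] largely because its intercept is taken between $-0.2$ and $0$, near a zero of the signature factor. A fit to later polarized photoabsorption data gives the effective intercept $0.31\pm0.04$ [6]. Proton helicity flip in pomeron and odderon exchange [7, 8, 9] is also poorly known. It is therefore desirable to remove the background by an argument which does not use the parameters at all.

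The physical idea is the following. The photon passes its helicity to the pair in two ways, through the quark helicities and through the orbital motion. If the quark carries the fraction $z=1/2$ of the photon momentum, the helicity state of the pair is the same for both photon helicities. The two wave functions then differ only by an azimuthal phase. Reggeon exchanges multiply the wave function by a matrix which depends on the transverse separation of the quarks. After summation over the final relative momenta the phase drops out, and the asymmetry vanishes. Polarized gluons couple to the orbital momentum of the pair, so their contribution remains.

Parts of this picture are known. The factor $2z-1$ appears in the forward spectator formula of [1]. In the lowest order result of [2] the quark exchange terms vanish at $z=1/2$ and a gluon term does not. Summation over diffractive states by completeness goes back to Good and Walker [10]. The choice $z=1/2$ is not sufficient by itself, because graphs in which both quarks scatter still contribute there. What we add is the cancellation of all graphs, the explicit remainder at finite mass with its sharp bound, and the proof that the selection is unique. Our asymmetry differs from that of [1] in the events selected: we restrict $z$ and integrate over $M_X$, whereas [1] fixes $M_X$ and integrates over $z$.

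Section 2 shows that the reggeon series converges and defines a local amplitude. The sum rule and the bounds are derived in Section 3. Finite bins and uniqueness are the subject of Section 4, and the gluon signal is discussed in Section 5. Section 6 contains numerical illustrations and the limits of applicability. Three longer calculations are placed in the Appendix.

## 2 Reggeon graphs. Summation to all orders

We number the proton, quark and antiquark by 1, 2 and 3, and denote their Pauli matrices by $\hat\sigma_j$. Bold vectors are transverse, and $\mathbf a\times\mathbf b=a_xb_y-a_yb_x$. We put $\bar z=1-z$, $u=2z-1$ and $\bar Q^2=z\bar zQ^2+\mu^2>0$, where $\mu$ is the quark mass. The final pair has the relative momentum $\mathbf k=\bar z\mathbf p'_2-z\mathbf p'_3$ and the mass $M_X^2=(k^2+\mu^2)/z\bar z$.

Up to a constant, the wave function of a photon with helicity $m=\pm1$, Eq. (24) of [1], is

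$$\Psi_m(\mathbf k)=m\,(\mathbf e_m\cdot\boldsymbol\phi(\mathbf k))\,\chi_m,\qquad \boldsymbol\phi(\mathbf k)=\frac{\mathbf k}{k^2+\bar Q^2},\qquad \mathbf e_m=\frac{\mathbf e_x+im\mathbf e_y}{\sqrt2}.\tag1$$

Its helicity part is

$$\chi_m=\frac{|S\rangle+mu|S'\rangle}{\sqrt2},\qquad |S\rangle,\ |S'\rangle=\frac{|{+-}\rangle\pm\eta|{-+}\rangle}{\sqrt2}.\tag2$$

The sign $\eta=\pm1$ depends on the spinor convention and plays no role in our proofs. For massless quarks (1) is the complete lowest order wave function. The additional component proportional to $\mu$, omitted in [1], is discussed in Section 4.

Let $n$ reggeons $a_1,\dots,a_n$ with momenta $\boldsymbol\Delta_1,\dots,\boldsymbol\Delta_n$ be attached to the lines $j_1,\dots,j_n\in\{2,3\}$. The rules of the Gribov technique [11] used in [1] give for the sum of all unenhanced graphs

$$F_m(\mathbf k)=\sum_{n\ge1}\frac{i^{n-1}C_n}{\pi^{n-1}n!}\sum_{a_i,j_i}\int\prod_{i=1}^n d^2\Delta_i\,G_{a_i}(\Delta_i,s_{j_i})\;\delta\Big(\sum_i\boldsymbol\Delta_i-\boldsymbol\Delta\Big)\,N_1N_2N_3\,\Psi_m(\mathbf k-\mathbf q),\tag3$$

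$$\mathbf q=\bar z\sum_{j_i=2}\boldsymbol\Delta_i-z\sum_{j_i=3}\boldsymbol\Delta_i .\tag4$$

Here $\boldsymbol\Delta$ is the total momentum transfer, $s_2=zs$, $s_3=\bar zs$, and $G_a$ is the reggeon propagator. The matrix $N_j$ is the product of the vertices $V_j^a(\boldsymbol\Delta_i)$ on line $j$, averaged over their orderings. The vertices may have any helicity and isospin structure, and the index $a$ includes the isospin component. The flavour state of the pair and the projection on the final proton are understood. The shower coefficients obey $|C_n|\le c^{\,n-1}$, with $c=\sqrt{1.57}$ in [1].

To sum the series we introduce, with momenta in GeV,

$$g_p(\boldsymbol\Delta)=(1+\Delta)^p\sum_{a,j}|G_a(\Delta,s_j)|\,\|V_1^a(\boldsymbol\Delta)\|\,\|V_j^a(\boldsymbol\Delta)\| .$$

We assume that the single exchange amplitudes are bounded, depend smoothly on energy and, together with their energy derivatives, fall faster than any power of $\Delta$. This is true for the Gaussian and pion amplitudes of [1] whenever their slopes have positive real parts. The $A_1$ amplitude is understood to be cut off at large $|t|$, outside the range of its parametrization.

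Let $\tau(d\mathbf q)$ be the matrix which multiplies $\Psi_m(\mathbf k-\mathbf q)$ in (3) when $\mathbf q$ lies in the element $d\mathbf q$. The norm of a symmetrized product does not exceed the product of the norms, and $1+q\le\prod_i(1+\Delta_i)$. Removing one integration with the $\delta$-function, we get for every $p\ge0$

$$\int(1+q)^p\|\tau(d\mathbf q)\|\le\sup g_p\;\sum_{n\ge1}\frac1{n!}\Big(\frac c\pi\int g_p\,d^2\Delta\Big)^{n-1}<\infty .\tag5$$

Hence the series converges absolutely for any values of the couplings, and

$$F_m(\mathbf k)=\int\tau(d\mathbf q)\,\Psi_m(\mathbf k-\mathbf q).\tag6$$

In coordinate space (6) is multiplication by the matrix $T(\mathbf r)=\int e^{i\mathbf q\cdot\mathbf r}\tau(d\mathbf q)$.

We call an amplitude *local* if it has the form (6), with $\tau$ independent of $m$ and $\mathbf k$ and with the integral (5) finite for $p=1$. Section 3 uses nothing else. Its results therefore apply also to other multi-reggeon vertices and to eikonal dipole amplitudes with proton helicity flip, provided they are local in this sense.

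Let $\lambda=\pm1$ be twice the projection of the proton spin on the photon direction. The cross section for $M_X<M$, differential in $t$ and $z$, is

$$\sigma_{m\lambda}(z,M)=C\int_{k<K}d^2k\,\big\|F_m(\mathbf k)|\lambda\rangle\big\|^2,\qquad K^2=z\bar zM^2-\mu^2,\tag7$$

where $C$ is a constant. We define

$$\sigma=\frac14\sum_{m,\lambda}\sigma_{m\lambda},\qquad \sigma_{LL}=\frac14\sum_{m,\lambda}m\lambda\,\sigma_{m\lambda},\qquad A_{LL}=\frac{\sigma_{LL}}\sigma .\tag8$$

By parity conservation this is equivalent to the definition in [1]. At finite $M$ these cross sections are smooth functions of $z$. Indeed, a derivative with respect to $z$ adds to (3) only powers of $n$ and $\Delta_i$, and the estimate (5) still applies.

## 3 Symmetric jets. Sum rule for $A_{LL}$

The dependence on the photon helicity is contained in two identities,

$$(\mathbf e_m\cdot\mathbf a)(\mathbf e_m\cdot\mathbf b)^*=\tfrac12(\mathbf a\cdot\mathbf b-im\,\mathbf a\times\mathbf b),\qquad \chi_m\chi_m^\dagger=\varrho+\tfrac12mu\,h .\tag9$$

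Here $\mathbf a$ and $\mathbf b$ are real, $\varrho=\frac12(|S\rangle\langle S|+u^2|S'\rangle\langle S'|)$ and $h=\frac12(\hat\sigma_{2z}-\hat\sigma_{3z})$. Putting (6) and (9) into (7) and (8), we obtain

$$\sigma_{LL}=u\,\sigma_{\rm spin}+\sigma_{\rm orb},\tag{10}$$

$$\sigma_{\rm spin}=\frac C8\iint I(\mathbf q,\mathbf q')\,{\rm Tr}\big[\tau^\dagger(d\mathbf q')\,\tau(d\mathbf q)\,\hat\sigma_{1z}h\big],\tag{11}$$

$$\sigma_{\rm orb}=-\frac{iC}4\iint J(\mathbf q,\mathbf q')\,{\rm Tr}\big[\tau^\dagger(d\mathbf q')\,\tau(d\mathbf q)\,\hat\sigma_{1z}\varrho\big].\tag{12}$$

The kernels $I$ and $J$ are the integrals over the disc $k<K$ of $\boldsymbol\phi(\mathbf k-\mathbf q)\cdot\boldsymbol\phi(\mathbf k-\mathbf q')$ and $\boldsymbol\phi(\mathbf k-\mathbf q)\times\boldsymbol\phi(\mathbf k-\mathbf q')$, respectively. The first term in (10) vanishes at $z=1/2$, so it remains to study $J$.

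This kernel can be calculated exactly, because $\boldsymbol\phi=\nabla L$ with $L(\mathbf k)=\frac12\ln(k^2+\bar Q^2)$. By Green's formula,

$$J=\oint_{k=K}L(\mathbf k-\mathbf q)\,dL(\mathbf k-\mathbf q').$$

Let $\theta$, $\alpha$ and $\alpha'$ be the azimuths of $\mathbf k$, $\mathbf q$ and $\mathbf q'$. Define $0\le\zeta<1$ by

$$\zeta+\frac1\zeta=\frac{K^2+q^2+\bar Q^2}{Kq},\tag{13}$$

and define $\zeta'$ in the same way through $q'$. On the circle, $(\mathbf k-\mathbf q)^2+\bar Q^2=(Kq/\zeta)\,|1-\zeta e^{i(\theta-\alpha)}|^2$. Therefore

$$L(\mathbf k-\mathbf q)={\rm const}-\sum_{\ell\ge1}\frac{\zeta^\ell}\ell\cos\ell(\theta-\alpha).\tag{14}$$

Integration over $\theta$ gives

$$J=\pi\sum_{\ell\ge1}\frac{(\zeta\zeta')^\ell}\ell\sin\ell(\alpha'-\alpha)=\pi\arctan\frac{\zeta\zeta'\sin(\alpha'-\alpha)}{1-\zeta\zeta'\cos(\alpha'-\alpha)} .\tag{15}$$

Formulae (12) and (15) give the complete reggeon contribution to $\sigma_{LL}$ at $z=1/2$.

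In the spectator graphs all reggeons are attached to one line, so that $\mathbf q=\bar z\boldsymbol\Delta$ or $\mathbf q=-z\boldsymbol\Delta$. These vectors are collinear, and $J=0$. Thus the spectator graphs taken alone give no asymmetry at $z=1/2$, for any $M_X$ and $\Delta_T$. This covers all products of Regge poles, including the $\pi$ and $A_1$ terms.

For the remaining graphs we need a bound on $J$. Put $Y=K/(K^2+\bar Q^2)$. It follows from (13) that $Yq+(Yq)^{-1}\le\zeta+\zeta^{-1}$. Since $x+1/x$ decreases on $(0,1)$ and $\zeta<1$, we have $\zeta\le Yq$. The modulus of the arctangent in (15) does not exceed $\arcsin\zeta\zeta'\le\frac\pi2\zeta\zeta'$. Hence

$$|J|\le\frac{\pi^2}2\,Y^2\,qq'.\tag{16}$$

We now decompose $\tau$ in the proton spin space and introduce the first moments of its components:

$$\tau=\tau_0+\tau_x\hat\sigma_{1x}+\tau_y\hat\sigma_{1y}+\tau_z\hat\sigma_{1z},\qquad \kappa_i=\int q\,\|\tau_i(d\mathbf q)\| .$$

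The moments are finite by (5). The trace over the proton spin in (12) equals $2[\tau_0^\dagger\tau_z+\tau_z^\dagger\tau_0+i(\tau_x^\dagger\tau_y-\tau_y^\dagger\tau_x)]$. Using (16) and ${\rm Tr}\,\varrho=(1+u^2)/2$, we find

$$|\sigma_{\rm orb}|\le\frac{\pi^2C}4(1+u^2)\,Y^2\,(\kappa_0\kappa_z+\kappa_x\kappa_y).\tag{17}$$

At $z=1/2$ we have $K^2+\bar Q^2=(M^2+Q^2)/4$ and $K^2\le M^2/4$. This proves our main result.

*For any local amplitude, and in particular for the sum of all graphs (3), at any $s$, $\Delta_T$ and $Q^2$,*

$$|\sigma_{LL}(\tfrac12,M)|\le\pi^2C\,(\kappa_0\kappa_z+\kappa_x\kappa_y)\,\frac{M^2}{(M^2+Q^2)^2}.\tag{18}$$

*Consequently*

$$\int dM_X^2\;\frac{d\sigma_{LL}}{dM_X^2}\bigg|_{z=1/2}=0 .\tag{19}$$

The cancellation takes place in the numerator of $A_{LL}$. It is not an effect of the logarithmic growth of $\sigma$ with $M$ in the model (3). At $z\ne1/2$ the numerator in general grows in the same way.

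The remainder at finite $M$ can also be bounded by an observable. At $u=0$,

$$F_m=m\,\mathbf e_m\cdot\nabla U=i\,\mathbf e_m\times\nabla U,\qquad U(\mathbf k)=\frac1{\sqrt2}\int\tau(d\mathbf q)\,L(\mathbf k-\mathbf q)\,|S\rangle .$$

Writing $U_\lambda=U|\lambda\rangle$ and applying Green's formula again, we get

$$\sigma_{+\lambda}-\sigma_{-\lambda}=-2C\,{\rm Im}\int_{k<K}d^2k\,(\partial_xU_\lambda)^\dagger\partial_yU_\lambda=-C\,{\rm Im}\oint U_\lambda^\dagger\,dU_\lambda .$$

With the expansion $U_\lambda=\sum_\ell U_{\lambda\ell}\,e^{i\ell\theta}$ on the circle $k=K$, this becomes

$$\sigma_{LL}=-\frac{\pi C}2\sum_{\lambda,\ell}\lambda\,\ell\,\|U_{\lambda\ell}\|^2 .\tag{20}$$

Now let the photon be linearly polarized along $\mathbf k$, and let the proton be unpolarized. The amplitude is $i\partial_\theta U/k$, and the corresponding cross section $\sigma_\parallel$ obeys

$$K^2\frac{d\sigma_\parallel}{dK^2}=\frac{\pi C}2\sum_{\lambda,\ell}\ell^2\,\|U_{\lambda\ell}\|^2 .$$

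Since $|\ell|\le\ell^2$, as in Wirtinger's inequality, we arrive at

$$|\sigma_{LL}(\tfrac12,M)|\le(M^2-4\mu^2)\,\frac{d\sigma_\parallel}{dM^2}.\tag{21}$$

The bound is sharp. For $T(\mathbf r)=(\mathbf r\times\hat{\boldsymbol\sigma}_1)\,f(r)$ only the harmonic $\ell=\lambda$ is present, and (21) is an equality at every $M$.

The cross section $\sigma_\parallel$ is determined by the azimuthal distribution of the jets about the lepton plane. Forward two-gluon exchange with unpolarized gluons sends the jets out of that plane [12] and, for massless quarks, gives $\sigma_\parallel=0$ at $z=1/2$. Inequality (21) thus limits the whole accumulated background by a suppressed cross section at the edge of the mass cut.

## 4 Finite bins. Uniqueness of the selection

An experiment has a finite mass range and a finite bin $|u|\le\delta$. With unit weights the background consists of the $1/M^2$ term (18) and a term of order $\delta^2$, since odd powers of $u$ cancel in a symmetric bin. Both can be reduced by standard extrapolation weights.

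We show in the Appendix that, for the series (3) and every $n$,

$$\sigma_{LL}(\tfrac12,M)=\sum_{j=1}^n\frac{d_j}{M^{2j}}+O(M^{-2n-2}).\tag{22}$$

Consider the combination

$$\sigma_{LL}^{(n)}(z,M)=\sum_{j=1}^{n+1}(-1)^{j-1}\binom{n+1}j\,\sigma_{LL}\big(z,M/\sqrt j\,\big).\tag{23}$$

The $(n+1)$-th finite difference of a polynomial of degree $n$ is zero, so all the $d_j$ drop out of (23). Events with $M_X^2<M^2/(n+1)$ keep unit weight. For $n=1$ the prescription is to count twice the events with $M^2/2<M_X^2<M^2$.

For the bin in $z$ we use the weight

$$w_n(v)=\sum_{j=0}^n(4j+1)P_{2j}(0)P_{2j}(v),\qquad v=u/\delta,\tag{24}$$

where $P_j$ are the Legendre polynomials. By orthogonality, $\frac12\int_{-1}^1w_n(v)\,p(v)\,dv=p(0)$ for every polynomial $p$ of degree at most $2n+1$. Taylor's formula in $u$ then gives

$$\frac12\int_{-1}^1dv\;w_n(v)\,\sigma^{(n)}_{LL}\Big(\frac{1+\delta v}2,M\Big)=O(M^{-2n-2})+O(\delta^{2n+2}),\tag{25}$$

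where the coefficient of the last term depends on $M$.

The weights contain no Regge parameters. They are even in $u$, so the quark jet need not be distinguished from the antiquark jet. The first of them, $w_1=\frac34(3-5v^2)$, has mean square $9/4$. For a flat distribution it increases the statistical error by a factor $3/2$.

Let us now show that there is no other exact selection. Fix $z$, $Q^2$ and $\Delta_T$, and give the events a bounded weight $w(k^2)$. Suppose that the weighted $\sigma_{LL}$ vanishes for every local, parity conserving amplitude. First take

$$T(\mathbf r)=(\mathbf r\times\hat{\boldsymbol\sigma}_1)\,\frac{r\,e^{-r^2/4b}}{{\rm K}_1(\bar Qr)},\qquad b>0,\tag{26}$$

where ${\rm K}_1$ is the Macdonald function. This $T$ has four continuous, rapidly decreasing derivatives. Its Fourier transform is therefore $O(q^{-4})$, and the amplitude is local.

Since (26) does not act on the quark helicities and ${\rm Tr}\,h=0$, we have $\sigma_{\rm spin}=0$. Formula (20) then holds for any $z$ with an extra factor $1+u^2$. The Fourier transform of $\boldsymbol\phi$ is proportional to $\mathbf r\,{\rm K}_1(\bar Qr)/r$, so that

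$$U\propto(\mathbf k\times\hat{\boldsymbol\sigma}_1)\,e^{-bk^2},\qquad \sigma_{LL}\propto K^2e^{-2bK^2}.$$

Our supposition becomes

$$\int_0^\infty w(x)\,(1-px)\,e^{-px}\,dx=0\qquad\text{for all }p=2b>0 .$$

For the Laplace transform $W(p)$ of $w$ this reads $(pW)'=0$. Hence $w$ is constant almost everywhere.

Next take $T=r^2e^{-r^2}(1+\hat\sigma_{1z}\hat\sigma_{2z})$ and a constant $w\ne0$. By (17), $\sigma_{\rm orb}=0$. By Parseval's formula, $\sigma_{\rm spin}$ is a positive multiple of

$$\int d^2r\,{\rm K}_1^2(\bar Qr)\,{\rm Tr}[T^\dagger T\hat\sigma_{1z}h]>0 .$$

So (10) vanishes only for $u=0$. Finally, $T$ can be chosen independently at different $z$, and a weight spread over an interval of $z$ cannot help.

*The only nonzero weighting in $z$ and $M_X$ which removes all local amplitudes from $\sigma_{LL}$ is the one in (19).* In particular, the asymmetry at fixed $M_X$ studied in [1] cannot be freed from them by cuts in $z$ or $k$.

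We end this section with the quark mass. The full wave function contains, besides (1), a component with equal quark helicities and modulus $\mu/[\sqrt2\,(k^2+\bar Q^2)]$. If $T$ is a unit matrix in the quark helicities, this component does not interfere with (1). Its cross section is then independent of $m$, and (19) remains exact.

In the general case we use $\int d^2k\,(k^2+\bar Q^2)^{-2}=\pi/\bar Q^2$ and the Schwarz inequality. The change of $\sigma_{LL}$ is limited by

$$|\delta\sigma_{LL}|\le\sigma_\mu+2\sqrt{\sigma\sigma_\mu},\qquad \sigma_\mu=\frac{\pi C\mu^2}{2\bar Q^2}\Big(\int\|\tau(d\mathbf q)\|\Big)^2 .\tag{27}$$

The second term is absent if the quark helicities are conserved. At $z=1/2$ the scale is $\bar Q\simeq Q/2$, so $\mu/\bar Q$ is small for current masses of light quarks. With a constituent mass and $Q^2$ of a few GeV$^2$ this correction has to be kept.

## 5 Contribution of the gluon helicity to $A_{LL}$

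The selection is useful only if it does not also remove the signal. For massless quarks at $\Delta_T=0$ the leading twist two-gluon amplitude is

$$F^g_m\propto\frac{\Psi_m(\mathbf k)}{k^2+\bar Q^2}\Big[2\beta\,\mathcal H_1+(1-2\beta)\,\mathcal H_2+m\lambda\,\widetilde{\mathcal H}_2\Big],\qquad\beta=\frac{Q^2}{M_X^2+Q^2},\tag{28}$$

$$\mathcal H_1=\int_{-1}^1\frac{H\,dx'}{x'-\xi+i0},\qquad \big(\mathcal H_2,\widetilde{\mathcal H}_2\big)=\xi\int_{-1}^1\frac{(H,\widetilde H)\,dx'}{(x'-\xi+i0)^2}.\tag{29}$$

Here $H$ and $\widetilde H$ are the unpolarized and helicity generalized gluon distributions, $\xi\simeq x/2\beta$ and $x\simeq Q^2/s$. Such amplitudes are known [13, 4, 5]. We rederive (28) in the Appendix to fix the sign and to display its structure. The last term arises from the orbital momentum operator $-i\partial_\theta$ acting on $\Psi_m$. It is not of the form (6), and the sum rule does not apply to it.

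In the leading logarithmic approximation we treat $xG$ and $\Delta G$ as constants and put $H=xG$, $\widetilde H=x'\Delta G$. Then $\mathcal H_1=-i\pi\,xG$, $\mathcal H_2=0$ and $\widetilde{\mathcal H}_2=-i\pi\xi\Delta G$. To first order in $\Delta G$, the asymmetry at fixed mass is

$$A_{LL}(\beta)=\frac{\xi\,\Delta G}{\beta\;xG}.\tag{30}$$

This agrees with the gluon terms in Eqs. (29) and (31) of [2], where the opposite sign convention is used.

At fixed $z$ we have $k^2d^2k/(k^2+\bar Q^2)^4\propto\beta(1-\beta)\,d\beta$. The unpolarized spectrum is therefore $\beta^3(1-\beta)\,d\beta$. Averaging (30) at fixed $s$ over $\beta>\beta_0=Q^2/(M^2+Q^2)$, we obtain

$$A_{LL}=\frac53\,\frac{\Delta G(x)}{G(x)}\;\frac{1-3\beta_0^2+2\beta_0^3}{1-5\beta_0^4+4\beta_0^5}.\tag{31}$$

The gluon term keeps one sign at all masses and accumulates in the integral, while the reggeon term cancels.

Interference between the soft and hard amplitudes does not bring the background back. At $z=1/2$ the $\mathcal H_1$ and $\mathcal H_2$ terms of (28) have the form $f(k^2)\Psi_m(\mathbf k)$. By (9), the $m$-dependent part of their interference with (6) is proportional to

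$$\boldsymbol\phi(\mathbf k-\mathbf q)\times\mathbf k=\frac{\mathbf k\times\mathbf q}{(\mathbf k-\mathbf q)^2+\bar Q^2}.$$

This is odd under reflection of $\mathbf k$ about $\mathbf q$ and vanishes on integration over $\theta$. Apart from the remainder (18), every term in $\sigma_{LL}$ therefore contains $\widetilde{\mathcal H}_2$. Soft exchanges can modify the coefficient of $\Delta G$, but they cannot imitate a nonzero $\Delta G$.

## 6 Numerical results and discussion

The preceding results need no numerical input. To show the size of the effects we evaluate two low order examples in closed form. The numbers in this section are estimates, not all-order bounds.

The first example concerns the bin in $z$. We take the pomeron with unit intercept and an axial pole, at $\Delta_T=0$ and $\mu=0$:

$$T\propto2+a\,(2z)^{-\nu}\hat\sigma_{1z}\hat\sigma_{2z}+a\,(2\bar z)^{-\nu}\hat\sigma_{1z}\hat\sigma_{3z}.\tag{32}$$

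The intercept of [6] corresponds to $\nu\simeq0.7$. The same fit gives a photoabsorption asymmetry of about $2\cdot10^{-3}$ at $s=10^3$ GeV$^2$, which suggests $|a|\sim10^{-3}$. To first order in $a$, and with a common factor independent of $z$,

$$\sigma\propto1+u^2,\qquad \sigma_{LL}\propto2au\big[(1+u)^{-\nu}-(1-u)^{-\nu}\big].\tag{33}$$

Elementary integration gives Table 1. Its first row is the cut on $z$ recommended in [1].

**Table 1.** Asymmetry from (32) for $\nu=0.7$.

| Selection | $A_{LL}/a$ | $\lvert A_{LL}\rvert$ for $\lvert a\rvert=10^{-3}$ | Relative statistical error |
|---|---|---|---|
| $0.03<z<0.97$ | $-1.4$ | $1.4\cdot10^{-3}$ | 1 |
| $0.4<z<0.6$ | $-3.8\cdot10^{-2}$ | $3.8\cdot10^{-5}$ | 2.5 |
| $0.4<z<0.6$, weight $w_1$ | $3.1\cdot10^{-4}$ | $3.1\cdot10^{-7}$ | 3.7 |

With such an axial exchange the background under the old cut is an order of magnitude above $10^{-4}$. The weighted central bin lowers it by a factor of about 4500, whatever the value of $a$. The statistical error grows less than fourfold.

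The second example concerns the mass cut. At $z=1/2$ and $\Delta_T=0$ the leading remainder comes from the nonspectator $\rho P$ and $\omega P$ graphs. Their first moment $\gamma$ is calculated in the Appendix. With $T_0$ the single pomeron amplitude, they give

$$A_{LL}\simeq-\frac{2|\gamma|^2}{|T_0|^2}\;\frac{Y^2}{-\ln(1-KY)-KY}.\tag{34}$$

Since $-\ln(1-y)-y\ge y^2/2$, the modulus of (34) is at most $4|\gamma|^2/(K^2|T_0|^2)$ for every $Q^2$. The parameters of [1] at $s=10^3$ GeV$^2$ give $|\gamma|\le1.2\cdot10^{-3}$ GeV$^{-1}$ and $|T_0|=5.8$ GeV$^{-2}$. For $M=10$ GeV the result is about $10^{-8}$, even without the mass weights (23). We have not evaluated the remainder numerically at $\Delta_T\ne0$, where (18), (21) and (25) apply.

Let us state the limits of the argument. As in [1], we consider only the $q\bar q$ state and unenhanced graphs, so events with an additional gluon jet must be excluded or treated as a radiative correction. The Regge description requires $M^2\ll s$. For this reason the finite mass statements (18), (21) and (25) are the ones to use in practice.

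Locality requires $T$ to be the same for all masses in the integral. In the model (3) this is so at fixed $s$. If the amplitude is instead taken to depend on $\xi$, the integral should be performed at fixed $\xi$. A soft exchange coupled directly to the orbital momentum of the pair lies outside the local class. In QCD it is the large distance continuation of the $\widetilde H$ term itself.

## 7 Conclusions

We have summed the reggeon graphs for $\gamma^*p\to q\bar q\,p$ to all orders and found an event selection in which they do not contribute to the longitudinal spin-spin asymmetry. For $z=1/2$ the polarized cross section integrated over the diffractive mass is exactly zero. The result is independent of the trajectories, the spin couplings, the energy, the momentum transfer and $Q^2$. Within the model of [1] it replaces the numerical limit $10^{-4}$ by an identity, and no other weighting in $z$ and $M_X$ gives one for all local amplitudes.

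For a finite mass cut the remainder is given by (12) and (15), and it obeys the sharp bound (21). The weights (23) and (24) suppress it, together with the effect of a finite bin, to any chosen order. The gluon helicity contribution (31) is not suppressed. Nearly symmetric dijets, integrated over their mass, therefore allow the perturbative prediction for $A_{LL}$ to be tested without knowledge of the spin-dependent Regge couplings.

## Appendix

### Expansion at large masses

Put $\Omega^2=q^2+q'^2+\bar Q^2$ and $\epsilon=\Omega^2/K^2$. The solution of (13) is

$$\zeta=\frac{2q/K}{B+\sqrt{B^2-4q^2/K^2}},\qquad B=1+\frac{q^2+\bar Q^2}{K^2}.$$

For $\epsilon\le1/4$ the expression under the root is at least $(1-q^2/K^2)^2\ge9/16$, and $\zeta\zeta'\le qq'/K^2\le1/8$. Hence (15) is a smooth function of $\epsilon$, $q/\Omega$, $q'/\Omega$, $\bar Q/\Omega$ and $\alpha'-\alpha$ on a compact set. It vanishes at $\epsilon=0$. Taylor's formula gives

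$$\Big|J-\sum_{j=1}^nc_j\epsilon^j\Big|\le b_n\,\epsilon^{n+1},\tag{35}$$

where the $c_j$ are bounded and independent of $K$, and $b_n$ is a number. For $\epsilon>1/4$ the same inequality holds with a larger $b_n$, because $|J|\le\pi^2/2$.

We put (35) into (12). All the integrals converge by (5), so $\sigma_{\rm orb}$ has an expansion in $1/K^2$ with remainder $O(K^{-2n-2})$. The substitution $K^2=M^2/4-\mu^2$ gives (22).

### Two-gluon exchange

At leading twist and $\Delta_T=0$ the gluon field strength does not vary across the pair. It acts on the colour singlet pair through the dipole coupling $g\,t^a\,\mathbf r\cdot\mathbf E^a$, as in the usual multipole expansion. In second order of light-front perturbation theory the pair absorbs a gluon with momentum fraction $x'+\xi$ and returns one with fraction $x'-\xi$. The crossed graph is included by integrating over $-1<x'<1$.

The total transfer $2\xi$ supplies the light-front energy difference between the final pair and the photon, which is proportional to $D=k^2+\bar Q^2$. The propagator of the intermediate pair with relative momentum $\mathbf p$ is thus proportional to

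$$R(\mathbf p)=\Big[x'+\xi-2\xi\,\frac{p^2+\bar Q^2}D+i0\Big]^{-1}.$$

By (9), the polarization matrix of the gluons is proportional to $\delta^{ij}H-i\lambda\varepsilon^{ij}\widetilde H$, where $i$ refers to the absorbed gluon. With $\mathbf r=i\nabla_p$ we get

$$F^g_m\propto-\int dx'\,\big(\delta^{ij}H-i\lambda\varepsilon^{ij}\widetilde H\big)\,\partial_j\big[R\,\partial_i\Psi_m\big]_{\mathbf p=\mathbf k}.\tag{36}$$

At $\mathbf p=\mathbf k$ we have $R=(x'-\xi+i0)^{-1}$ and $\partial_jR=4\xi k_jR^2/D$. The derivatives of the wave function are

$$\nabla^2\Psi_m=-\frac{8\beta}D\Psi_m,\qquad \mathbf k\cdot\nabla\Psi_m=(2\beta-1)\Psi_m,\qquad \varepsilon^{ij}k_j\partial_i\Psi_m=-\partial_\theta\Psi_m=-im\Psi_m .$$

Substitution into (36) gives (28). As a check, $2[2\beta\mathcal H_1+(1-2\beta)\mathcal H_2]$ coincides with the integral $I_T^g$ in Eq. (32) of [13].

### Nonspectator graphs with two reggeons

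In the notation of [1], a reggeon $R$ of natural parity has the proton vertex $R_s+iR_y\,\boldsymbol\Delta\times\hat{\boldsymbol\sigma}_1$ and the quark vertex $r_s+ir_y\,\boldsymbol\Delta\times\hat{\boldsymbol\sigma}_2$. The antiquark vertex has an extra factor equal to the charge parity $C_R$. The Gaussian slopes are denoted by $\lambda_R$.

At $\Delta_T=0$ the two reggeons carry the momenta $\mathbf q$ and $-\mathbf q$. For the pair $RP$, the helicity flip part of the symmetrized proton vertex is

$$i(R_yP_s-R_sP_y)\,\mathbf q\times\hat{\boldsymbol\sigma}_1 .$$

It vanishes for two pomerons. The part of the quark vertices which is even in $\mathbf q$ multiplies $|S\rangle$ by $r_sp_s+\eta q^2r_yp_y$. The two ways of attaching the reggeons give the factor $1-C_R$, so only $\rho$ and $\omega$ remain. After the Gaussian integration the first moments of the flip amplitude are $\gamma\,\mathbf e_j\times\hat{\boldsymbol\sigma}_1$, $j=x,y$, with

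$$\gamma=-C_2\sum_{R=\rho,\omega}\iota_R\,(R_yP_s-R_sP_y)\Big(r_sp_s+\frac{2\eta\,r_yp_y}{\Lambda_R}\Big)\frac{G_R(0)\,G_P(0)}{\Lambda_R^2},\qquad\Lambda_R=\lambda_R+\lambda_P .\tag{37}$$

Here $\iota_\omega=1$, and $\iota_\rho=\pm1$ for $u$ and $d$ quarks.

For $q^2,q'^2\ll K^2+\bar Q^2$, formula (15) reduces to $J\simeq\pi Y^2\,\mathbf q\times\mathbf q'$. Then (12) gives $\sigma_{LL}\simeq-\frac12\pi CY^2|\gamma|^2$. Single pomeron exchange gives

$$\sigma=\tfrac14\pi C\,|T_0|^2\,[-\ln(1-KY)-KY],\qquad T_0=2p_sP_sG_P(0).$$

The ratio of these expressions is (34).

At $s=10^3$ GeV$^2$ and $z=1/2$, the parameters in Table 1 of [1] give $C_2=1.14$ and $|G_P|=1.66$. They also give $|G_\rho|=0.046$, $|G_\omega|=0.027$, $|\Lambda_\rho|=10.5$ GeV$^{-2}$ and $|\Lambda_\omega|=15.5$ GeV$^{-2}$. For either sign of $\eta$, the moduli of the two terms in (37) are at most about $9.8\cdot10^{-4}$ and $2.2\cdot10^{-4}$ GeV$^{-1}$. Their sum is the value used in Section 6.
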